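\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\Id{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Entrywise transforms preserving positivity on chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the functions on $(0,\rho)$ that preserve positive semidefiniteness when applied entrywise to the matrices whose zeros are prescribed by a given chordal graph. No regularity is assumed. The answer was known for trees, by work of Guillot, Khare, and Rajaratnam, and for complete graphs, by a recent theorem of Bouthat and Guillot. For the other chordal graphs, only the power functions had been classified. We show that the preservers depend on exactly two integers attached to the graph, only one of which is detected by powers. We also find all preservers for connected bipartite graphs and their joins with complete graphs. For an arbitrary graph, we find all preservers that vanish at the origin to order at least the treewidth. Our necessity proofs adapt the reduction to induced subgraphs that Guillot, Gupta, Vishwakarma, and Yip used to classify sign preservers.
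\end{abstract}

\maketitle

\section{Introduction}

By the Schur product theorem \cite{Schur}, a power series $f$ with nonnegative coefficients has the property that $f[A]:=(f(a_{ij}))$ is positive semidefinite whenever $A=(a_{ij})$ is. Theorems of Schoenberg \cite{Schoenberg}, Rudin \cite{Rudin}, and Vasudeva \cite{Vasudeva} show that no other function does this for real matrices of every size. In a single dimension there are many more preservers. For a long time, what was known about them consisted mainly of the necessary conditions of Horn and Loewner \cite{Horn}, the $2\times2$ case \cite{Vasudeva}, and results on powers and their linear combinations \cite{BGKP,FH,KT}. For matrices with positive entries, the problem was solved in 2026 by Bouthat and Guillot.

To state their result, fix $0<\rho\leq\infty$ and let $I:=(0,\rho)$. For $\Omega\subseteq\R$, let $\P_n(\Omega)$ be the set of real symmetric positive semidefinite $n\times n$ matrices with entries in $\Omega$. We write $A\succeq B$ if $A-B$ is positive semidefinite. Set
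\[
\theta:=x\frac{d}{dx},\qquad H_n(f):=\bigl(\theta^{i+j}f\bigr)_{i,j=0}^{n-1}.
\]
If $f$ is merely continuous, the inequalities $f^{(k)}\geq0$ and $H_n(f)\succeq0$ are meant in the sense of distributions: they must hold after pairing with every nonnegative test function on $I$.

\begin{theorem}[Bouthat and Guillot {\cite[Theorems 1.1 and 4.1]{BG}}]\label{TBG}
Let $n\geq2$ and $f:I\to\R$. Then $f[A]\succeq0$ for all $A\in\P_n(I)$ if and only if $f$ is continuous, $H_n(f)\succeq0$, and $f^{(k)}\geq0$ for $0\leq k\leq n-1$.
\end{theorem}

The matrices met in graphical models and in sparse semidefinite programming have zeros in prescribed positions. The preserver problem for such matrices was taken up by Guillot, Khare, and Rajaratnam \cite{GKRcrit,GKRsparse}.

\begin{definition}[Preservers associated with a graph]
Let $G$ be a simple graph on $\{1,\dots,N\}$. Let $\P_G(\Omega)$ be the set of $A\in\P_N(\R)$ such that $a_{ij}=0$ when $i,j$ are distinct and nonadjacent, and $a_{ij}\in\Omega$ in all other positions. For $f:\Omega\to\R$, the matrix $f_G[A]$ is obtained by applying $f$ in the latter positions and keeping the prescribed zeros. We set
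\[
\cF(G):=\{f:I\to\R \ :\ f_G[A]\succeq0\text{ for all }A\in\P_G(I)\},\qquad \cF_n:=\cF(K_n).
\]
We also let $\cR_n$ be the set of continuous $f:I\to\R$ with $f[uu^T]\succeq0$ for all $u\in(0,\sqrt\rho)^n$.
\end{definition}

The problem is to describe $\cF(G)$. This set is the intersection of the corresponding sets for the components of $G$, so one may assume that $G$ is connected. Let $\omega=\omega(G)$ be the clique number of $G$. Let $K_m^-$ be the complete graph $K_m$ with one edge removed, and let $r=r(G)$ be the largest $m$ such that $K_m^-$ is a subgraph of $G$, not necessarily induced. Then $r\in\{\omega,\omega+1\}$. Recall that $G$ is \emph{chordal} if it has no induced cycle of length four or more.

\begin{theorem}[Guillot, Khare, and Rajaratnam \cite{GKRcrit,GKRsparse}]\label{TGKR}
Let $G$ be a connected graph with at least three vertices.
\begin{enumerate}
\item If $G$ is a tree and $f:[0,\rho)\to[0,\infty)$, then $f_G$ preserves positive semidefiniteness on $\P_G([0,\rho))$ if and only if $f$ is superadditive and $f(\sqrt{xy})^2\leq f(x)f(y)$ for all $x,y\in[0,\rho)$.
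\item If $G$ is chordal and $\alpha>0$, then $x^\alpha$ preserves positive semidefiniteness on $\P_G([0,\infty))$ if and only if $\alpha\in\N\cup[r-2,\infty)$.
\end{enumerate}
\end{theorem}

The powers were also determined in \cite{GKRcrit} for cycles and bipartite graphs. For general graphs the threshold exponent need not even be an integer \cite{Nonint}. Preservers of some other structured cones have been classified recently; see for instance \cite{Xie}. To our knowledge, however, trees and complete graphs are the only connected graphs for which $\cF(G)$ was known. In particular, the problem was open for pentadiagonal matrices, and for two triangles sharing an edge.

There is a two-sided version of the problem that has been solved for all graphs. Guillot, Gupta, Vishwakarma, and Yip \cite{GGVY} classified the \emph{sign preservers}, for which $f_G[A]$ is positive semidefinite exactly when $A$ is. Their method is to pass to a small induced subgraph, and there to evaluate $f$ on matrices at the boundary of the positive semidefinite cone. We adapt their reduction to induced subgraphs to the one-sided problem (Lemma~\ref{Linduced}). With the tools of \cite{BG} and a new positivity result for Schur products, we solve the problem for every chordal graph.

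\subsection{Main results}

In view of Theorem~\ref{TBG}, we may leave complete graphs aside.

\begin{utheorem}\label{TA}
Let $G$ be a connected chordal graph that is not complete. The following are equivalent for a function $f:I\to\R$:
\begin{enumerate}
\item $f\in\cF(G)$.
\item One of the following holds:
\begin{enumerate}
\item $r=\omega$, $f\in\cF_\omega$, and $f(0^+)=0$;
\item $r=\omega+1$, and $f(x)/x\in\cF_\omega$.
\end{enumerate}
\item $f$ is continuous, $f(0^+)=0$, and
\[
H_\omega(f)\succeq0,\qquad f^{(k)}\geq0\quad(0\leq k\leq r-1).
\]
\end{enumerate}
\end{utheorem}

The variants for entries in $[0,\rho)$ and for positive definite matrices are given in Remark~\ref{Rvariants}. In Theorem~\ref{TBG}, the dimension fixes both the size of the Hankel matrix and the number of nonnegative derivatives. For a chordal graph these two roles are played by $\omega$ and $r$. Every power satisfies the Hankel condition, which explains why $\omega$ is absent from Theorem~\ref{TGKR}(2). General functions detect both integers.

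\begin{corollary}\label{Cinvariant}
Let $G,G'$ be connected chordal graphs that are not complete. Then $\cF(G)=\cF(G')$ if and only if $\omega(G)=\omega(G')$ and $r(G)=r(G')$.
\end{corollary}

Our second result applies to all graphs. It says that only the clique number matters once $f$ is flat enough at the origin. The \emph{treewidth} of $G$ is the least $\tau$ such that $G$ is a spanning subgraph of a chordal graph with clique number $\tau+1$.

\begin{utheorem}\label{TB}
Let $G$ be a graph with at least one edge and with treewidth $\tau$. Suppose that $f:I\to\R$ satisfies $f(x)=O(x^\tau)$ as $x\to0^+$. Then $f\in\cF(G)$ if and only if $f\in\cR_\omega$.
\end{utheorem}

The exponent $\tau$ cannot be lowered in general. Indeed, if $G$ is as in Theorem~\ref{TA} and $r=\omega+1$, then $\tau=r-2$, and $x^\alpha\in\cR_\omega\setminus\cF(G)$ for $\tau-1<\alpha<\tau$.

The last result gives the full answer for a family of graphs that are in general not chordal. It includes the even cycles, the rectangular grids, and the wheels with an even rim. The \emph{join} of two graphs is their disjoint union together with all edges between them.

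\begin{utheorem}\label{TC}
Let $G_0$ be a connected graph with at least three vertices.
\begin{enumerate}
\item If $G_0$ is bipartite and $G$ is the join of $G_0$ and $K_q$, where $q\geq0$, then $\cF(G)=\{xh(x):h\in\cF_{q+2}\}$.
\item The graph $G_0$ has the same preservers as the path on three vertices if and only if $G_0$ is bipartite.
\end{enumerate}
\end{utheorem}

An odd cycle of length at least five has $(\omega,r)=(2,3)$, as does the path. Hence the criterion of Theorem~\ref{TA} fails for these cycles, although it gives the correct powers. We do not determine $\cF(G)$ for arbitrary $G$.

The main difficulty is the sufficiency of (2a) in Theorem~\ref{TA}. A matrix in $\P_G(I)$ is a sum of positive semidefinite matrices supported on cliques, but the summands may have negative entries. For powers this is harmless, because their odd and even extensions to $\R$ are available \cite{GKRcrit}. A general preserver comes with no such extension. In Proposition~\ref{Pkey} we instead deform the matrix until some of its entries vanish, and then use the new zeros to lower the dimension.

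\medskip

\textbf{Outline of the paper.} Section~\ref{Sprelim} collects facts about preservers in fixed dimension and about decompositions of positive semidefinite matrices. In Section~\ref{Snec} we derive necessary conditions that do not require chordality. Theorem~\ref{TA} and Corollary~\ref{Cinvariant} are proved in Section~\ref{Schordal}, and Theorems~\ref{TB} and~\ref{TC} in Section~\ref{Sgeneral}.

\section{Positivity preservers and matrix decompositions}\label{Sprelim}

\subsection{Induced subgraphs and smoothing}

We start by adapting \cite[Corollary 2.2 and Lemma 6.1]{GGVY} to the interval $I$.

\begin{lemma}\label{Linduced}
Let $G$ have at least one edge, and suppose that $f_G[A]\succeq0$ for all positive definite $A\in\P_G(I)$. Then $f$ is nonnegative, nondecreasing, and continuous, and $f\in\cF(G')$ for every induced subgraph $G'$ of $G$.
\end{lemma}

\begin{proof}
Let $A\in\P_{G'}(I)$ be positive definite and let $a\in I$. In $A\oplus a\,\Id$, place a small $\epsilon>0$ on each edge of $G$ that is not an edge of $G'$. The result is a positive definite element of $\P_G(I)$. Its image contains $f_{G'}[A]$ as a principal submatrix, so $f_{G'}[A]\succeq0$.

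Taking $G'=K_2$, we find that $|f(x)|\leq f(y)$ for $x<y$, and that $f(z)^2\leq f(x)f(y)$ for $z^2<xy$. Thus $f$ is nonnegative and nondecreasing. For $t\in I$, take $(x,y,z)=(te^{-\delta},te^{4\delta},te^{\delta})$ and let $\delta\to0^+$. This gives $f(t^+)^2\leq f(t^-)f(t^+)$, so $f$ is continuous at $t$. Finally, a singular $A\in\P_{G'}(I)$ is the limit of the matrices $A+\epsilon\,\Id$.
\end{proof}

In particular $\cF_n\subseteq\cF_{n-1}$. For $n\geq2$, we always extend $f\in\cF_n$ to $[0,\rho)$ by $f(0):=f(0^+)$. Adding a small constant to all entries shows that $f[A]\succeq0$ for every $A\in\P_n([0,\rho))$.

The sets $\cF(G)$ and $\cR_n$ are convex cones. They are stable under $f(x)\mapsto f(tx)$ for $0<t\leq1$, and they contain every continuous function that is a pointwise limit of their elements. The set $\cR_n$ is also stable under multiplication by $x^\alpha$ for every real $\alpha$, since this changes $f[uu^T]$ by a diagonal congruence.

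As in \cite{BG}, we smooth a continuous function $f$ by setting
\begin{equation}\label{Esmooth}
f_\eta(x):=\int f(tx)\eta(t)\,dt=\frac1x\int f(s)\eta(s/x)\,ds,
\end{equation}
where $\eta$ is a smooth probability density with compact support in $(1/2,1)$. Then $f_\eta\in C^\infty(I)$, and $f_\eta\to f$ locally uniformly as the support of $\eta$ shrinks to $1$. Hence $f$ belongs to $\cF(G)$, or to $\cR_n$, if and only if every $f_\eta$ does. The same equivalence holds for each of the conditions $f(x)/x\in\cF_n$, $f^{(k)}\geq0$, and $H_n(f)\succeq0$. Moreover, $f(0^+)=0$ implies $f_\eta(0^+)=0$.

\subsection{Behavior of preservers at the origin}

We use three known results. Part (1) follows from Karlin's criterion \cite[Chapter 2, Theorem 2.6]{Karlin}, and is stated in this form in \cite[Proposition 3.1]{BG}. Part (2) is the Horn--Loewner theorem \cite{Horn}; see \cite[Lemma 1.4(i)]{KT}. Part (3) is the extension principle \cite[Theorem 3.5]{KT}, which goes back to \cite{FH}.

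\begin{lemma}\label{Lknown}
Let $f\in C^\infty(I)$ and $n\geq1$.
\begin{enumerate}
\item $f\in\cR_n$ if and only if $H_n(f)\succeq0$ on $I$.
\item If $f\in\cF_n$, then $f^{(k)}\geq0$ on $I$ for $0\leq k\leq n-1$.
\item If $n\geq2$, $f\in\cR_n$, and $f'\in\cF_{n-1}$, then $f\in\cF_n$.
\end{enumerate}
\end{lemma}

Our test matrices will only give information about $f$ near the origin. We therefore need a version of Theorem~\ref{TBG} in which the derivative inequalities are replaced by a condition at $0$. The proof is the descent argument of Bouthat and Guillot \cite[Theorem 3.2]{BG}. Our only addition is the observation that it runs under the weaker hypothesis (3) below.

\begin{proposition}\label{Porigin}
Let $n\geq2$ and $f\in C^\infty(I)$. The following are equivalent:
\begin{enumerate}
\item $f\in\cF_n$.
\item $f\in\cR_n$, and $f^{(k)}\geq0$ for $0\leq k\leq n-1$.
\item $f\in\cR_n$, and $\liminf_{x\to0^+}f^{(k)}(x)<\infty$ for $0\leq k\leq n-2$.
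\end{enumerate}
When they hold, $f'\in\cF_{n-1}$.
\end{proposition}

\begin{proof}
Lemma~\ref{Lknown}(2) gives $(1)\implies(2)$. Under (2), the functions $f,\dots,f^{(n-2)}$ are nondecreasing, which gives (3).

Assume (3). The matrix $H_{n-1}(\theta^2f)$ is a principal submatrix of $H_n(f)$, so $\theta^2f\in\cR_{n-1}$ by Lemma~\ref{Lknown}(1). In particular, $F(t):=f(e^t)$ is nonnegative and convex on $(-\infty,\log\rho)$. Let $\ell\in[-\infty,\infty)$ be the limit of $F'$ at $-\infty$. If $\ell>0$, then $F$ takes negative values. If $\ell<0$, then $f(0^+)=\infty$. Both are excluded, so $\ell=0$ and
\[
xf'(x)=\int_0^1(\theta^2f)(tx)\,\frac{dt}{t}.
\]
It follows that $xf'$, and hence $f'$, lies in $\cR_{n-1}$. If $n=2$, this says that $f'\in\cF_1$. If $n>2$, then $f'$ satisfies (3) in dimension $n-1$, so $f'\in\cF_{n-1}$ by induction. In both cases Lemma~\ref{Lknown}(3) gives $f\in\cF_n$.
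\end{proof}

\begin{lemma}\label{Ldivide}
Let $n\geq2$, let $f\in\cF_n\cap C^\infty(I)$ satisfy $f(0)=0$, and put $h(x):=f(x)/x$.
\begin{enumerate}
\item We have $h\in\cR_n\cap\cF_{n-1}$.
\item If $n\geq3$, then $h'\in\cF_{n-2}$ and $h-h(0)\in\cF_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f\in\cR_n$, we have $h\in\cR_n$. Since $f'\in\cF_{n-1}$ and $h(x)=\int_0^1f'(tx)\,dt$, we have $h\in\cF_{n-1}$.

Let $n\geq3$. Then $h(0)$ is defined, and $h'\in\cF_{n-2}$ by Proposition~\ref{Porigin}. Put $g:=h-h(0)$, and let $u\in(0,\sqrt\rho)^{n-1}$. Appending to $u$ a coordinate that tends to $0$, we obtain
\[
\begin{pmatrix}h[uu^T]&h(0)\mathbf 1\\ h(0)\mathbf 1^T&h(0)\end{pmatrix}\succeq0,
\]
where $\mathbf 1$ is the vector of ones. The value of this quadratic form at $(w,-\mathbf 1^Tw)$ is $w^Tg[uu^T]w$. Hence $g\in\cR_{n-1}$. Also $g\geq0$, and $g^{(k)}=h^{(k)}\geq0$ for $1\leq k\leq n-2$. Thus $g\in\cF_{n-1}$ by Proposition~\ref{Porigin}.
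\end{proof}

\subsection{Decompositions of positive semidefinite matrices}

A matrix is \emph{supported on} a set of indices $\Sigma$ if it vanishes outside $\Sigma\times\Sigma$. Following \cite{BCPT}, a matrix has \emph{factor width at most $m$} if it is a sum of positive semidefinite matrices, each supported on at most $m$ indices. The Schur product theorem, applied to each summand, gives the following for $m\geq2$:
\begin{equation}\label{Ewidth}
Q\circ\varphi[A]\succeq0\quad\text{if $Q$ has factor width at most $m$, $\varphi\in\cF_m$, and $A\in\P_N([0,\rho))$.}
\end{equation}

We will repeatedly eliminate one index $v$ from a positive semidefinite matrix $A$. Put $\zeta:=Ae_v/\sqrt{a_{vv}}$ if $a_{vv}>0$, and $\zeta:=0$ otherwise. Taking the Schur complement gives
\begin{equation}\label{Esplit}
A=S+\zeta\zeta^T,\qquad S\succeq0,\qquad Se_v=0,\qquad \zeta_b=0\ \text{ whenever }a_{vb}=0.
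\end{equation}
The next lemma, and its use with Schur products, are classical \cite{AHMR,PPS}.

\begin{lemma}\label{Lchordal}
If $G$ is chordal and $A\in\P_G(\R)$, then $A=\sum_CX_C$, where $C$ runs over the maximal cliques of $G$ and $X_C\succeq0$ is supported on $C$.
\end{lemma}

\begin{proof}
A chordal graph has a vertex $v$ whose neighbors form a clique \cite{Dirac}. In \eqref{Esplit}, the matrix $\zeta\zeta^T$ is then supported on a clique, and $S$ has the zeros prescribed by the chordal graph $G-v$. Now use induction, and assign each summand to a maximal clique containing its support.
\end{proof}

The proof of \cite[Theorem D]{GGVY} uses the fact that on a tree, the signs of the off-diagonal entries do not affect positivity. On a bipartite graph one can still reverse all these signs at once. This gives the first step of the next proof, which is well known from the theory of completely positive matrices; see \cite{BermanGrone,BCPT}.

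\begin{lemma}\label{Lbipartite}
Let $A\in\P_N([0,\infty))$. Let $T$ be the union of two disjoint sets of indices, and suppose that the principal submatrix of $A$ on each of them is diagonal. Then $A$ has factor width at most $N-|T|+2$.
\end{lemma}

\begin{proof}
Let $B$ be the principal submatrix on $T$. Conjugating by a diagonal matrix of signs shows that the matrix $\widetilde B$ obtained by negating the off-diagonal entries of $B$ is positive semidefinite. By the Perron--Frobenius theorem, the least eigenvalue of each irreducible block of $\widetilde B$ has a positive eigenvector. Hence there is a positive vector $p$ with $b_{ii}p_i\geq\sum_{j\neq i}b_{ij}p_j$ for all $i\in T$. Therefore
\[
B-\sum_{i<j}b_{ij}p_ip_j\Bigl(\frac{e_i}{p_i}+\frac{e_j}{p_j}\Bigr)\Bigl(\frac{e_i}{p_i}+\frac{e_j}{p_j}\Bigr)^T
\]
is a nonnegative diagonal matrix. So $B=\sum_ly_ly_l^T$, where each $y_l$ has at most two nonzero coordinates.

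List the indices in $T$ first. As $A\succeq0$, its upper right block equals $BW$ for some matrix $W$, and
\[
A=\sum_l\begin{pmatrix}y_l\\W^Ty_l\end{pmatrix}\begin{pmatrix}y_l\\W^Ty_l\end{pmatrix}^T+\begin{pmatrix}0&0\\0&S\end{pmatrix},
\]
where $S\succeq0$ is the generalized Schur complement of $B$. Each summand is supported on at most $N-|T|+2$ indices.
\end{proof}

\section{Necessary conditions}\label{Snec}

The main test matrix of this section has rank two and a single pair of zeros. In size three it is diagonally congruent, after reordering, to the singular matrix on the path in \cite[proof of Proposition 6.3]{GGVY}. A similar configuration, made of a cluster of vectors and one orthogonal vector, was used for the kernel $|\langle x,y\rangle|^p$ by Bilyk, Glazyrin, Matzke, Park, and Vlasiuk \cite[Section 4]{BGMPV}.

\begin{proposition}\label{Pnec}
Let $G$ be a connected graph that is not complete, and let $f\in\cF(G)$. Then $f\in\cF_\omega$ and $f(0^+)=0$. If $r=\omega+1$, then $f(x)/x\in\cF_\omega$.
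\end{proposition}

\begin{proof}
By Lemma~\ref{Linduced}, we have $f\in\cF_\omega$, and $c:=f(0^+)$ is finite and nonnegative. The graph $G$ has an induced path $P_3$ on three vertices. Fix $A\in\P_{P_3}(I)$ and let $\epsilon\to0^+$ in $\det f_{P_3}[\epsilon A]\geq0$. This gives $-c^3\geq0$, so $c=0$.

Now let $r=\omega+1$, and write $n:=\omega\geq2$. By \eqref{Esmooth}, we may assume that $f$ is smooth. Since $G$ contains no $K_{n+1}$, it contains $K_{n+1}^-$ as an induced subgraph. Thus $f\in\cF(K_{n+1}^-)$. Fix $a\in I$, and let $A$ be the Gram matrix of the $n+1$ vectors
\[
\sqrt a\,(1,j\epsilon)\quad(0\leq j\leq n-1),\qquad \sqrt a\,(0,1).
\]
The first and last vectors are orthogonal. For small $\epsilon>0$, all other inner products lie in $I$. Hence $f[A]\succeq0$, where $f(0)=0$.

Put $w_j:=(-1)^{n-1-j}\binom{n-1}{j}$. The Cauchy--Schwarz inequality for the form $f[A]$, applied to $(w_0,\dots,w_{n-1},0)$ and $(0,\dots,0,1)$, gives
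\begin{equation}\label{ECS}
\Bigl(\sum_{j=1}^{n-1}w_jf(aj\epsilon)\Bigr)^2\leq f(a)\sum_{i,j=0}^{n-1}w_iw_jf(a+a\epsilon^2ij).
\end{equation}
The weights $w_j$ annihilate all polynomials in $j$ of degree at most $n-2$. By Taylor's formula at $a$, the right side of \eqref{ECS} is therefore $O(\epsilon^{2n-2})$.

For the left side, put $h(x):=f(x)/x$ and $\delta:=a\epsilon$. Using $j\binom{n-1}{j}=(n-1)\binom{n-2}{j-1}$ and the mean value theorem for finite differences, we get
\[
\sum_{j=1}^{n-1}w_jf(j\delta)=(n-1)\delta\sum_{i=0}^{n-2}(-1)^{n-2-i}\binom{n-2}{i}h\bigl((i+1)\delta\bigr)=(n-1)\delta^{n-1}h^{(n-2)}(\xi_\delta)
\]
for some $\xi_\delta\in[\delta,(n-1)\delta]$. Hence $h^{(n-2)}(\xi_\delta)$ stays bounded as $\delta\to0^+$.

By Lemma~\ref{Ldivide}, $h\in\cR_n\cap\cF_{n-1}$. In particular, $h^{(k)}$ is nondecreasing for $0\leq k\leq n-3$. So $h$ satisfies condition (3) of Proposition~\ref{Porigin}, and $h\in\cF_n$.
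\end{proof}

\section{Preservers for chordal graphs}\label{Schordal}

If $f=xh\in\cF_n$, then $X\circ h[X]\succeq0$ for all $X\in\P_n(I)$, even though $h[X]$ may be indefinite. The next result shows that this positivity survives when a matrix of factor width at most $n-2$ is added inside $h$. The matrix $X$ is now allowed to have negative entries.

\begin{proposition}\label{Pkey}
Let $n\geq3$, let $f\in\cF_n\cap C^\infty(I)$ satisfy $f(0)=0$, and put $h(x):=f(x)/x$. Suppose that $A=X+Z\in\P_n([0,\rho))$, where $X\in\P_n(\R)$ and $Z$ has factor width at most $n-2$. Then
\[
X\circ h[A]\succeq0.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{Ldivide}, $h$ is continuous, nonnegative, and nondecreasing on $[0,\rho)$. We use induction on $n$. If $n=3$, then $Z$ is diagonal, so $X\in\P_3([0,\rho))$. In this case $X\circ h[A]$ is the sum of $f[X]$ and a nonnegative diagonal matrix.

Let $n\geq4$, and write $Z=\sum_{j=1}^JZ_j$, where $Z_j\succeq0$ is supported on a set $\Sigma_j$ with $|\Sigma_j|\leq n-2$.

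\smallskip
\noindent\textit{Step 1: moving to the boundary.} For $\lambda\in[0,1]^J$, put $A(\lambda):=X+\sum_j\lambda_jZ_j$. Let $\Lambda$ be the set of $\lambda$ for which $A(\lambda)$ has nonnegative entries. It is compact and contains $(1,\dots,1)$. Choose $\lambda\in\Lambda$ with $\sum_j\lambda_j$ minimal. The matrices $A_t:=(1-t)A(\lambda)+tA$, for $0\leq t\leq1$, have nonnegative entries and satisfy $0\preceq A_t\preceq A$. So they lie in $\P_n([0,\rho))$.

We have $h'\in\cF_{n-2}$ and $n-2\geq2$, so $h\in C^1([0,\rho))$. By \eqref{Ewidth},
\[
h[A]-h[A(\lambda)]=\sum_j(1-\lambda_j)\int_0^1Z_j\circ h'[A_t]\,dt\succeq0.
\]
By the Schur product theorem, it is thus enough to prove that $X\circ h[A(\lambda)]\succeq0$.

Suppose that $\lambda_j>0$. Then $Z_j$ has a nonzero entry in some position $(a,b)$ where $A(\lambda)$ vanishes, since otherwise $\lambda_j$ could be decreased within $\Lambda$. Here $a\neq b$, because $A(\lambda)\succeq\lambda_jZ_j\succeq0$. We now rename $A(\lambda)$ as $A$ and $\lambda_jZ_j$ as $Z_j$, and discard the indices with $\lambda_j=0$. Call $\{a,b\}$ a \emph{zero pair} if $a\neq b$ and the $(a,b)$ entry of $A$ is zero. We have arranged that
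\begin{equation}\label{Estuck}
\text{every $\Sigma_j$ contains a zero pair.}
\end{equation}

\smallskip
\noindent\textit{Step 2: using the zeros.} Put $g:=h-h(0)$ and $\varphi(x):=g(x)/x$. Applying Lemma~\ref{Ldivide} to $f$ and then to $g$, we find that $g\in\cF_{n-1}$ and $\varphi\in\cF_{n-2}$. As $g(0)=0$, the induction hypothesis applies with $(g,\varphi)$ in place of $(f,h)$. We have
\[
X\circ h[A]=h(0)X+X\circ A\circ\varphi[A],\qquad h(0)\geq0.
\]
If there is no zero pair, then $Z=0$ by \eqref{Estuck}, and $X\circ h[A]=f[A]\succeq0$. Otherwise, one of the following three cases occurs. In each of them we show that $X\circ A\circ\varphi[A]\succeq0$.

\smallskip
\noindent\textit{Case 1: there is exactly one zero pair $\{v,b\}$.} By \eqref{Estuck}, every $\Sigma_j$ contains both $v$ and $b$. Deleting either of these indices therefore turns $Z$ into a matrix of size $n-1$ and factor width at most $n-3$. Let $Y:=X\circ\varphi[A]$. By the induction hypothesis, the principal submatrices of $Y$ that omit $v$, respectively $b$, are positive semidefinite.

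Write $A=S+\zeta\zeta^T$ as in \eqref{Esplit}. Row $v$ of $S$ and row $b$ of $\zeta\zeta^T$ vanish. Hence $S\circ Y\succeq0$ and $\zeta\zeta^T\circ Y\succeq0$. Adding these gives $A\circ Y\succeq0$.

\smallskip
\noindent\textit{Case 2: there are distinct zero pairs $\{v,a\}$ and $\{v,b\}$.} Again write $A=S+\zeta\zeta^T$ as in \eqref{Esplit}. Now $\zeta_a=\zeta_b=0$, so $\zeta\zeta^T\circ\varphi[A]\succeq0$ by \eqref{Ewidth}.

Let hats denote deletion of the index $v$. Then $\widehat A=\widehat S+\widehat\zeta\,\widehat\zeta^{\,T}$, and $\widehat\zeta$ has at most $n-3$ nonzero coordinates. The induction hypothesis gives $\widehat S\circ\varphi[\widehat A]\succeq0$. Since row $v$ of $S$ vanishes, $S\circ\varphi[A]\succeq0$. Therefore $A\circ\varphi[A]\succeq0$, and we take the Schur product with $X$.

\smallskip
\noindent\textit{Case 3: there are two disjoint zero pairs.} Apply Lemma~\ref{Lbipartite} with $T$ equal to their union. It shows that $A$ has factor width at most $n-2$. By \eqref{Ewidth}, $A\circ\varphi[A]\succeq0$, and we conclude as in Case 2.
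\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Proposition~\ref{Pnec} gives $(1)\implies(2)$. Each of (2) and (3) implies that $f$ is continuous with $f(0^+)=0$. By the remarks following \eqref{Esmooth}, we may therefore assume for the remaining implications that $f$ is smooth. Set $f(0):=0$ and $h(x):=f(x)/x$.

\smallskip
\noindent$(2)\implies(1)$: Let $A\in\P_G([0,\rho))$, and write $A=\sum_CX_C$ as in Lemma~\ref{Lchordal}. If $r=\omega+1$, then $h\in\cF_\omega$ and $A$ has factor width at most $\omega$. Hence $f[A]=A\circ h[A]\succeq0$ by \eqref{Ewidth}.

Suppose that $r=\omega$. Since $G$ contains $K_3^-$, we have $\omega\geq3$. By Lemma~\ref{Ldivide}, $h\in\cF_{\omega-1}$. We show that every term in
\[
f[A]=\sum_CX_C\circ h[A]
\]
is positive semidefinite. For $|C|<\omega$ this follows from \eqref{Ewidth}.

Let $|C|=\omega$, and let $C'$ be another maximal clique. Then $|C\cap C'|\leq\omega-2$, since otherwise $C$ and a vertex of $C'\setminus C$ would span a copy of $K_{\omega+1}^-$. Thus the principal submatrix of $\sum_{C'\neq C}X_{C'}$ on $C$ has factor width at most $\omega-2$. Proposition~\ref{Pkey}, applied to the principal submatrices of $A$ and $X_C$ on $C$, gives $X_C\circ h[A]\succeq0$.

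\smallskip
\noindent$(2)\iff(3)$: For $r=\omega$, this follows from Proposition~\ref{Porigin} and Lemma~\ref{Lknown}(1). Let $r=\omega+1$. The conditions $H_\omega(f)\succeq0$, $f\in\cR_\omega$, and $h\in\cR_\omega$ are equivalent to one another.

If $h\in\cF_\omega$, then $f\in\cF_\omega$ by the Schur product theorem, so $f^{(k)}\geq0$ for $k\leq\omega-1$. Repeated use of Proposition~\ref{Porigin} gives $\psi:=h^{(\omega-2)}\in\cF_2$. Hence $\psi'\geq0$ and $\theta^2\psi\geq0$, and
\[
f^{(\omega)}=x\psi''+\omega\psi'=x^{-1}\theta^2\psi+(\omega-1)\psi'\geq0.
\]

Conversely, assume (3). As $\delta\to0^+$, the functions $\int_\delta^1f'(tx)\,dt$ converge to $h$ locally uniformly. Their derivatives of orders $0,\dots,\omega-1$ are nonnegative, so the same is true of $h$. By Proposition~\ref{Porigin}, $h\in\cF_\omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cinvariant}]
Let $\mathcal C(\omega,r)$ be the class of functions in Theorem~\ref{TA}(3). The classes that can occur form a chain
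\[
\mathcal C(2,3)\supseteq\mathcal C(3,3)\supseteq\mathcal C(3,4)\supseteq\mathcal C(4,4)\supseteq\cdots,
\]
and we must show that all inclusions are strict. First, $x^{n-3/2}\in\mathcal C(n,n)\setminus\mathcal C(n,n+1)$ for $n\geq3$.

Next, let $n\geq2$. By \cite[Theorem 1.10]{KT}, there is $c>0$ such that
\[
p(x):=1+x+\dots+x^{n-1}-cx^n+x^{n+1}+\dots+x^{2n}
\]
preserves positive semidefiniteness on $\P_n((0,\infty))$. On the other hand, a negative coefficient of a polynomial in $\cR_{n+1}$ must be preceded by at least $n+1$ positive ones \cite[Lemma 1.4(ii)]{KT}. So $p\in\cF_n\setminus\cR_{n+1}$, and hence $xp(x)\in\mathcal C(n,n+1)\setminus\mathcal C(n+1,n+1)$.
\end{proof}

\begin{remark}\label{Rvariants}
Let $G$ be as in Theorem~\ref{TA}. The proof of sufficiency allowed zero entries on the edges of $G$. Hence a function $f:[0,\rho)\to\R$ with $f(0)=0$ preserves positive semidefiniteness on $\P_G([0,\rho))$ if and only if $f|_I\in\cF(G)$.

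Moreover, $f_G$ sends the positive definite matrices in $\P_G(I)$ to positive definite matrices if and only if $f\in\cF(G)$ and $f\not\equiv0$. Necessity follows from Lemma~\ref{Linduced}. For the converse, the induced path $P_3$ gives $h=f/x\in\cF_2$. If $h(x)=0$ for some $x\in I$, then $h(\sqrt{xy})=0$ for all $y\in I$, and iteration and continuity give $h\equiv0$. So $h>0$, and $f$ is strictly increasing. If $A$ is positive definite and $\epsilon>0$ is small, then $f_G[A]$ is the sum of $f_G[A-\epsilon\,\Id]\succeq0$ and a positive definite diagonal matrix.
\end{remark}

\section{Preservers for non-chordal graphs}\label{Sgeneral}

For a general graph, a matrix $A\in\P_G(I)$ may have factor width larger than $\omega$. Taking Schur powers of $A$ removes the excess.

\begin{proof}[Proof of Theorem~\ref{TB}]
$(\Longrightarrow)$ By Lemma~\ref{Linduced}, $\cF(G)\subseteq\cF_\omega\subseteq\cR_\omega$.

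\smallskip
\noindent$(\Longleftarrow)$ Put $m:=\tau+2-\omega\geq1$ and $\varphi(x):=f(x)/x^m$. Then $\varphi\in\cR_\omega$ and $\varphi(x)=O(x^{\omega-2})$ at the origin. Differentiating the last expression in \eqref{Esmooth} gives $\varphi_\eta^{(k)}(x)=O(x^{\omega-2-k})$. By Proposition~\ref{Porigin}, every $\varphi_\eta$ lies in $\cF_\omega$, and hence so does $\varphi$.

Let $A\in\P_G(I)$. We claim that the Schur power $A^{\circ j}$ has factor width at most $\tau+2-j$ for $1\leq j\leq m$. For $j=1$, apply Lemma~\ref{Lchordal} to a chordal graph with clique number $\tau+1$ that contains $G$.

Suppose that the claim holds for some $j<m$. Let $Q$ be one of the summands of $A^{\circ j}$. It is supported on a set $\Sigma$, which we may enlarge to have size $\tau+2-j>\omega$. Then $\Sigma$ contains two nonadjacent vertices $v,b$. By \eqref{Esplit},
\[
Q\circ A=Q\circ S+Q\circ\zeta\zeta^T,
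\]
where the two terms are positive semidefinite and are supported on $\Sigma\setminus\{v\}$ and $\Sigma\setminus\{b\}$. This proves the claim.

Thus $A^{\circ m}$ has factor width at most $\omega$, and $f_G[A]=A^{\circ m}\circ\varphi[A]\succeq0$ by \eqref{Ewidth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
(1) Here $\omega=q+2$. An induced path $P_3$ in $G_0$ spans, together with $K_q$, a copy of $K_{q+3}^-$. So $r=\omega+1$, and Proposition~\ref{Pnec} shows that $f(x)/x\in\cF_{q+2}$ for every $f\in\cF(G)$.

Conversely, let $f=xh$ with $h\in\cF_{q+2}$, and let $A\in\P_G(I)$. Lemma~\ref{Lbipartite}, with $T$ the vertex set of $G_0$, shows that $A$ has factor width at most $q+2$. Hence $f_G[A]=A\circ h[A]\succeq0$ by \eqref{Ewidth}.

\smallskip
(2) If $G_0$ is bipartite, apply (1) with $q=0$. Otherwise, a shortest odd cycle $C_m$ of $G_0$ is an induced subgraph. By Lemma~\ref{Linduced}, it suffices to find $h\in\cF_2$ with $xh\notin\cF(C_m)$.

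Label the vertices of the cycle $1,\dots,m$ in order. Let $B$ have ones on the diagonal, the value $t:=1/(2\cos(\pi/m))\in(1/2,1]$ on the edges, and zeros elsewhere. The least adjacency eigenvalue of $C_m$ is $-2\cos(\pi/m)$, so $B\succeq0$. For small $\epsilon>0$, put
\[
d:=\epsilon^{-1/\epsilon},\qquad D:=\operatorname{diag}(d,1,\dots,1,d^{-1}),\qquad A:=cDBD,
\]
where $c>0$ is small enough that $A\in\P_{C_m}(I)$. Let $h(x):=\max(1,x/c)^\epsilon$. This function is nondecreasing and satisfies $h(\sqrt{xy})^2\leq h(x)h(y)$, so $h\in\cF_2$.

We have $h(a_{11})=d^{2\epsilon}$ and $h(a_{12})=h(a_{21})=(td)^\epsilon$, while $h$ equals $1$ at all other entries of $A$. Hence $A\circ h[A]$ is diagonally congruent to the matrix $B_\epsilon$ obtained from $B$ by multiplying the entries on the edge $\{1,2\}$ by $t^\epsilon$, and those on the edge $\{1,m\}$ by $d^{-\epsilon}=\epsilon$.

As $\epsilon\to0^+$, the matrix $B_\epsilon$ tends to $\Id+tM$, where $M$ is the adjacency matrix of the path on $m$ vertices. The least eigenvalue of this limit is
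\[
1-\frac{\cos(\pi/(m+1))}{\cos(\pi/m)}<0.
\]
Therefore $xh\notin\cF(C_m)$ when $\epsilon$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMR} J.~Agler, J.~W.~Helton, S.~McCullough, and L.~Rodman, Positive semidefinite matrices with a given sparsity pattern, \emph{Linear Algebra Appl.} 107 (1988), 101--149.

\bibitem{BGKP} A.~Belton, D.~Guillot, A.~Khare, and M.~Putinar, Matrix positivity preservers in fixed dimension.~I, \emph{Adv. Math.} 298 (2016), 325--368.

\bibitem{BermanGrone} A.~Berman and R.~Grone, Bipartite completely positive matrices, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988), 269--276.

\bibitem{BGMPV} D.~Bilyk, A.~Glazyrin, R.~Matzke, J.~Park, and O.~Vlasiuk, Energy on spheres and discreteness of minimizing measures, \emph{J. Funct. Anal.} 280 (2021), 108995.

\bibitem{BCPT} E.~G.~Boman, D.~Chen, O.~Parekh, and S.~Toledo, On factor width and symmetric $H$-matrices, \emph{Linear Algebra Appl.} 405 (2005), 239--248.

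\bibitem{BG} L.~Bouthat and D.~Guillot, A finite-order characterization of entrywise positivity preservers, arXiv:2608.15904 (2026).

\bibitem{Dirac} G.~A.~Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.

\bibitem{FH} C.~H.~FitzGerald and R.~A.~Horn, On fractional Hadamard powers of positive definite matrices, \emph{J. Math. Anal. Appl.} 61 (1977), 633--642.

\bibitem{GGVY} D.~Guillot, H.~Gupta, P.~K.~Vishwakarma, and C.~H.~Yip, Entrywise transforms preserving matrix positivity and non-positivity, arXiv preprint (July 2025).

\bibitem{GKRcrit} D.~Guillot, A.~Khare, and B.~Rajaratnam, Critical exponents of graphs, \emph{J. Combin. Theory Ser. A} 139 (2016), 30--58.

\bibitem{GKRsparse} D.~Guillot, A.~Khare, and B.~Rajaratnam, Preserving positivity for matrices with sparsity constraints, \emph{Trans. Amer. Math. Soc.} 368 (2016), 8929--8953.

\bibitem{Horn} R.~A.~Horn, The theory of infinitely divisible matrices and kernels, \emph{Trans. Amer. Math. Soc.} 136 (1969), 269--286.

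\bibitem{Karlin} S.~Karlin, \emph{Total Positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem{KT} A.~Khare and T.~Tao, On the sign patterns of entrywise positivity preservers in fixed dimension, \emph{Amer. J. Math.} 143 (2021), 1863--1929.

\bibitem{Nonint} \emph{Nonintegral critical exponents of graphs: five vertices, theta graphs, and triangle-free counterexamples}, arXiv:2612.09089 (2026).

\bibitem{PPS} V.~I.~Paulsen, S.~C.~Power, and R.~R.~Smith, Schur products and matrix completions, \emph{J. Funct. Anal.} 85 (1989), 151--178.

\bibitem{Rudin} W.~Rudin, Positive definite sequences and absolutely monotonic functions, \emph{Duke Math. J.} 26 (1959), 617--622.

\bibitem{Schoenberg} I.~J.~Schoenberg, Positive definite functions on spheres, \emph{Duke Math. J.} 9 (1942), 96--108.

\bibitem{Schur} I.~Schur, Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen, \emph{J. Reine Angew. Math.} 140 (1911), 1--28.

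\bibitem{Vasudeva} H.~L.~Vasudeva, Positive definite matrices and absolutely monotonic functions, \emph{Indian J. Pure Appl. Math.} 10 (1979), 854--858.

\bibitem{Xie} W.~Xie, Entrywise positivity preservers on Green matrices, arXiv:2608.18491 (2026).

\end{thebibliography}

\end{document}
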